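\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\nonumber}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{An Optimal Mutual Information Inequality\\
via Maximal Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rioul's mutual information inequality (MII) contains the entropy power inequality (EPI) as a limit, but it is tight for Gaussian noises only when their variances agree. We prove that, for Gaussian $Z$, the quantity $1/(e^{2I(X+Z;Z)}-1)$ is superadditive over independent summands $X$, and even fractionally superadditive. This holds in every dimension, without any assumption on the summands, and gives the best possible bound on $I(X+Y+Z;Z)$ in terms of $I(X+Z;Z)$ and $I(Y+Z;Z)$. The proof rests on a bound for maximal correlation in terms of mutual information. We also obtain the optimal form of the MII under the variance preserving transformation, find all the input powers for which white Gaussian noises are extremal, and deduce an EPI on compact connected abelian groups.
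\end{abstract}

\section{Introduction}

The entropy power of a random vector $X$ in $\R^n$ with differential entropy $h(X)$ is $N(X)=e^{2h(X)/n}/(2\pi e)$; we use natural logarithms. For independent $X$ and $Y$, the entropy power inequality (EPI) of Shannon~\cite{Shannon48} reads
\begin{equation}\label{epi}
N(X+Y)\geq N(X)+N(Y).
\end{equation}
Stam~\cite{Stam59} and Blachman~\cite{Blachman65} derived it from an inequality of the same shape for the Fisher information (FI) $J$:
\begin{equation}\label{fii}
\frac{1}{J(X+Y)}\geq\frac1{J(X)}+\frac1{J(Y)}.
\end{equation}

Both can be traced to a property of additive noise channels. Let $Z$ be standard Gaussian and independent of $X$, and let
\begin{equation}
I_X(t)=I(X+\sqrt t\,Z;Z)
\end{equation}
be the information carried through the noise $X$ by a Gaussian input of power $t$. Rioul~\cite{Rioul07} proved the mutual information inequality (MII)
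\begin{equation}\label{mii}
I_W(t)\leq\lambda I_X(t)+(1-\lambda)I_Y(t),
\end{equation}
where $W=\sqrt\lambda\,X+\sqrt{1-\lambda}\,Y$ and $0\leq\lambda\leq1$. It yields~\eqref{epi} as $t\to\infty$ and~\eqref{fii} as $t\to0$. In~\cite{Rioul11} he extended it to several vectors with finite covariances, to linear transformations and to certain dependent variables, keeping a bound that is linear in the informations.

More is known about the two limits. Artstein, Ball, Barthe and Naor~\cite{ABBN04} extended~\eqref{epi} and~\eqref{fii} to sums with one term left out, which gives the monotonicity of entropy in the central limit theorem. Madiman and Barron~\cite{MB07} treated arbitrary families of subsets, and Madiman and Ghassemi~\cite{MG19} proved that entropy power is fractionally superadditive. When one summand is Gaussian, the EPI was strengthened by Costa~\cite{Costa85}, who showed that $N(X+\sqrt t\,Z)$ is concave in $t$, and further by Courtade~\cite{Courtade18}.

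At a fixed power $t$, however, \eqref{mii} is not optimal. For scalar Gaussian $X$ and $Y$, \eqref{epi} and~\eqref{fii} are equalities whatever the variances, whereas~\eqref{mii} is strict if the variances differ and $0<\lambda<1$. In the two limits this defect is removed by rescaling $X$ and $Y$. At finite $t$ rescaling changes the input power, and the device is no longer available.

We determine the optimal inequality. To state it for subset sums, let $[m]=\{1,\dots,m\}$ and write $X_A=\sum_{i\in A}X_i$ for nonempty $A\subseteq[m]$. A \emph{fractional packing} is a family of weights $\beta_A\geq0$ such that $\sum_{A\ni i}\beta_A\leq1$ for every $i$. Informations may be infinite, and $1/\infty=0$.

\begin{theorem}\label{T1}
Let $X,Y$ be any independent random vectors in $\R^n$, and let $Z$ be a nondegenerate Gaussian vector independent of them. Then
\begin{multline}\label{main}
\frac1{e^{2I(X+Y+Z;Z)}-1}\\
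\geq\frac1{e^{2I(X+Z;Z)}-1}+\frac1{e^{2I(Y+Z;Z)}-1}.
\end{multline}
More generally, if $X_1,\dots,X_m,Z$ are independent and $\beta$ is a fractional packing, then
\begin{equation}\label{mainfrac}
\frac1{e^{2I(X_{[m]}+Z;Z)}-1}\geq\sum_A\frac{\beta_A}{e^{2I(X_A+Z;Z)}-1}.
\end{equation}
\end{theorem}

In every dimension, and for all positive finite values of the two informations on its right-hand side, \eqref{main} is the best possible bound. For $n=1$ and such values, equality holds exactly when $X$ and $Y$ are Gaussian. The hypothesis that $Z$ is Gaussian cannot be dropped. These three facts are proved in Section~\ref{sec:opt}.

In Theorem~\ref{T1} every channel has the same input. In~\eqref{mii}, after rescaling, the input power is shared between the summands, and the optimal bound then depends on the dimension. Define
\begin{equation}\label{Nt}
N_t(X)=\frac{t}{e^{2I_X(t)/n}-1}.
\end{equation}
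This is the power of the white Gaussian noise that lets through as much information as $X$ at input power $t$.

\begin{theorem}\label{T2}
Let $X_1,\dots,X_m$ be any independent random vectors in $\R^n$, let $t_1,\dots,t_m>0$, and put $t_A=\sum_{i\in A}t_i$. For every fractional packing $\beta$,
\begin{equation}\label{shared}
N_{t_{[m]}}(X_{[m]})\geq\sum_A\beta_A\,N_{t_A}(X_A).
\end{equation}
In particular, for $W=\sqrt\lambda\,X+\sqrt{1-\lambda}\,Y$ and $t>0$,
\begin{equation}\label{coth}
\coth\frac{I_W(t)}n\geq\lambda\coth\frac{I_X(t)}n+(1-\lambda)\coth\frac{I_Y(t)}n.
\end{equation}
\end{theorem}

Since $\coth$ is decreasing and strictly convex on $(0,\infty)$, \eqref{coth} implies~\eqref{mii}, and improves on it whenever $0<\lambda<1$ and $I_X(t)\neq I_Y(t)$. It is an equality for white Gaussian $X,Y$ of arbitrary variances, so it cannot be improved further. Together, the two theorems cover all the powers for which white Gaussian noises are extremal:

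\begin{theorem}\label{T3}
Let $r,s,t>0$. The inequality
\begin{equation}\label{range}
N_t(X+Y)\geq N_r(X)+N_s(Y)
\end{equation}
holds for all independent $X,Y$ in $\R^n$ if and only if $t\geq\max(r,s)$ when $n=1$, and if and only if $t\geq r+s$ when $n\geq2$.
\end{theorem}

As in~\cite{Rioul07}, we prove Theorem~\ref{T1} by following the difference between two informations as $t$ increases from zero. As in~\cite{ABBN04,MB07}, the derivative is controlled by a variance drop inequality. The new difficulty is that the summands share one input $Z$, and this leaves an extra term in the variance drop. We control that term by a bound on the maximal correlation between input and output.

Section~\ref{sec:tools} reviews the FI tools in the generality that we need and proves the maximal correlation bound. Section~\ref{sec:proofs} proves the three theorems and applies the first one to compact groups.

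\section{Fisher information and maximal correlation revisited}\label{sec:tools}

We realize $\sqrt t\,Z$ as $B_t$, where $(B_t)_{t\geq0}$ is a standard Brownian motion in $\R^n$, independent of all the noises. For a vector $V$ with density $p$, the score is $S(V)=\nabla\log p(V)$ and $J(V)=\E\|S(V)\|^2$. We put $J_X(t)=J(X+B_t)$. The variance of a vector is the sum of the variances of its components, and $\Var(U|V)=\E\|U-\E\{U|V\}\|^2$.

\subsection{An integral representation of mutual information}

The following form of de Bruijn's identity~\cite{Stam59} is well known under moment conditions. We prove it to make clear that none is needed.

\begin{lemma}\label{L1}
For any random vector $X$ and any $t>0$, the score $S(X+B_t)$ has zero mean, $0<J_X(t)\leq n/t$, and
\begin{equation}\label{dB}
I_X(t)=\frac12\int_0^tJ_X(s)\,ds.
\end{equation}
In particular, $I_X(t)$ is finite either for all $t>0$ or for none.
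\end{lemma}

\begin{IEEEproof}
For $r>0$ the density $p_r$ of $V_r=X+B_r$ is smooth and positive, and $\partial_rp_r=\frac12\Delta p_r$. Differentiating the Gaussian kernel gives
\begin{align*}
S(V_r)&=-\E\{B_r|V_r\}/r,\\
\frac{\Delta p_r}{p_r}(V_r)&=\E\Bigl\{\frac{\|B_r\|^2}{r^2}-\frac nr\Bigm|V_r\Bigr\}.
\end{align*}
Both have zero mean. The first has second moment at most $n/r$, and this moment is positive because $p_r$ is not constant. The second has absolute mean at most $2n/r$. By It\^o's formula,
\begin{multline*}
d\log p_r(V_r)=S(V_r)\cdot dB_r\\
+\Bigl(\frac{\Delta p_r}{p_r}(V_r)-\frac12\|S(V_r)\|^2\Bigr)dr.
\end{multline*}
On $[s,t]$ with $s>0$, the preceding bounds show that the drift is integrable and that the stochastic integral has zero mean. Hence
$$
I(V_t;B_t-B_s)=\E\log\frac{p_s(V_s)}{p_t(V_t)}=\frac12\int_s^tJ_X(r)\,dr.
$$
The left-hand side is at most $I(V_t;B_t)$ by data processing. Its limit as $s\to0$ is at least $I(V_t;B_t)$, because mutual information is lower semicontinuous under weak convergence. This proves~\eqref{dB}.
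\end{IEEEproof}

\subsection{A bound on maximal correlation}

\begin{lemma}\label{L2}
For any random vector $X$, any $t>0$, and any scalar or vector function $f$ with $\E\|f(X+B_t)\|^2<\infty$,
\begin{multline}\label{maxcorr}
\Var\bigl(\E\{f(X+B_t)|B_t\}\bigr)\\
\leq\bigl(1-e^{-2I_X(t)}\bigr)\,\Var\bigl(f(X+B_t)\bigr).
\end{multline}
\end{lemma}

\begin{IEEEproof}
We may assume that $I_X(t)<\infty$ and, summing over components, that $f$ is scalar. By density in $L^2$ we may also take $f$ smooth with compact support. For $0\leq s\leq t$ let $V_s=X+B_s$ and $g_s(y)=\E f(V_s+y)$, and consider
\begin{align*}
R(s)&=\Var\bigl(f(V_t)\bigm|B_t-B_s\bigr)\\
&=\E f(V_t)^2-\E\,g_s(B_t-B_s)^2.
\end{align*}
The function $g_s$ has bounded derivatives and satisfies $\partial_sg_s=\frac12\Delta g_s$, while $B_t-B_s$ is Gaussian of power $t-s$. Therefore
\begin{align}
R'(s)&=\E\bigl\{\bigl(\tfrac12\Delta(g_s^2)-g_s\Delta g_s\bigr)(B_t-B_s)\bigr\}\nn\\
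&=\E\|\nabla g_s(B_t-B_s)\|^2.\label{Rprime}
\end{align}
For $s>0$, integrate by parts and use $\E S(V_s)=0$ to get
$$
\nabla g_s(y)=-\E\bigl\{\bigl(f(V_s+y)-g_s(y)\bigr)S(V_s)\bigr\}.
$$
By the Cauchy--Schwarz inequality,
$$
\|\nabla g_s(y)\|^2\leq J_X(s)\,\Var\bigl(f(V_s+y)\bigr).
$$
Average over $y=B_t-B_s$, which is independent of $V_s$. With~\eqref{Rprime} this gives $R'(s)\leq J_X(s)R(s)$. Gr\"onwall's inequality and~\eqref{dB} then give $R(t)\leq e^{2I_X(t)}R(0)$. Finally, $R(t)=\Var(f(V_t))$, and the left-hand side of~\eqref{maxcorr} equals $R(t)-R(0)$.
\end{IEEEproof}

\subsection{Interpretation}

Lemma~\ref{L2} says that the maximal correlation between a Gaussian input and the output of an additive noise channel is at most $\sqrt{1-e^{-2I}}$, Linfoot's informational coefficient of correlation~\cite{Linfoot57}. The two coincide for scalar Gaussian noise. For $n=1$ and linear $f$, the lemma reduces to the classical fact that Gaussian noise is the worst noise of a given variance. Additivity of the noise is essential: for large $a$, the output $1_{\{Z>a\}}$ carries little information about $Z$, yet its maximal correlation with $Z$ is one.

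The interpolation in the proof is the usual one for diffusion semigroups~\cite{BGL14}. Maximal correlation has been used in this subject for other pairs of variables. Dembo, Kagan and Shepp~\cite{DKS01} computed it for partial sums of i.i.d.\ variables, and Courtade~\cite{Courtade16} derived the monotonicity of FI from their result. Klartag and Ordentlich~\cite{KO24} studied contraction coefficients for the pair $(X,X+B_t)$.

\subsection{Variance drop and Fisher information inequalities}

We recall two known facts. First, let $\psi$ be a square integrable function of independent variables $\xi_1,\dots,\xi_m$, and let $\beta$ be a fractional packing. The variance drop inequality~\cite{Hoeffding48,ABBN04,MB07} can be written
\begin{equation}\label{drop}
\sum_A\beta_A\Var\bigl(\E\{\psi|(\xi_i)_{i\in A}\}\bigr)\leq\Var(\psi).
\end{equation}
Indeed, in Hoeffding's orthogonal decomposition $\psi=\sum_{C\subseteq[m]}\psi^{(C)}$, the variance indexed by $A$ equals $\sum_{\emptyset\neq C\subseteq A}\E\|\psi^{(C)}\|^2$, and $\sum_{A\supseteq C}\beta_A\leq1$ for $C\neq\emptyset$.

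Second, let $V=U+U'$ with $U,U'$ independent and $U$ of the form $X+B_t$. Blachman's identity~\cite{Blachman65} states that $S(V)=\E\{S(U)|V\}$. Thus $J(V)=\E\{S(U)\cdot S(V)\}$. Conditioning on $U$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{cs}
J(V)^2\leq J(U)\;\E\bigl\|\E\{S(V)|U\}\bigr\|^2.
\end{equation}

Now take $\xi_i=X_i+\sqrt{s_i}\,Z_i$, with $s_i>0$ and independent standard Gaussian $Z_i$, and put $s_A=\sum_{i\in A}s_i$. Apply~\eqref{drop} to $\psi=S(\xi_{[m]})$ and~\eqref{cs} to $U=\xi_A$, $V=\xi_{[m]}$. The result is the FI inequality of Madiman and Barron~\cite{MB07}:
\begin{equation}\label{mb}
\frac1{J_{X_{[m]}}(s_{[m]})}\geq\sum_A\frac{\beta_A}{J_{X_A}(s_A)}.
\end{equation}

\section{Proofs of the optimal inequalities}\label{sec:proofs}

We abbreviate $I_{X_A},J_{X_A}$ to $I_A,J_A$, and omit the index for the full sum $X_{[m]}$.

\subsection{Proof of Theorem~\ref{T1}}

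It is enough to prove~\eqref{mainfrac}. An invertible affine change of coordinates makes $Z$ standard, so we may take $Z=B_t$; we treat all $t>0$ at once. Let
$$
u_A(t)=\frac1{e^{2I_A(t)}-1},\qquad w(t)=\sum_A\beta_Au_A(t).
$$
Discard the sets $A$ with $\beta_A=0$ or $I_A\equiv\infty$. If none remains there is nothing to prove. For the remaining sets, data processing gives $I(t)\leq I_A(t)<\infty$. We must show that
$$
F(t)=I(t)-\frac12\log\Bigl(1+\frac1{w(t)}\Bigr)
$$
is nonpositive. By Lemma~\ref{L1}, $F$ is locally absolutely continuous on $(0,\infty)$ and tends to zero as $t\to0$. Moreover $u_A'=-u_A(1+u_A)J_A$ almost everywhere, so that
\begin{equation}\label{Fprime}
2F'=J-\frac1{w(1+w)}\sum_A\beta_Au_A(1+u_A)J_A.
\end{equation}
We claim that, at every $t$ for which $w\geq\max_Au_A$,
\begin{equation}\label{key}
w(1+w)J\leq\sum_A\beta_Au_A(1+u_A)J_A.
\end{equation}
This is sufficient. Indeed, if $F(t)>0$ then $w>1/(e^{2I}-1)\geq u_A$ for every $A$. Hence $F'\leq0$ almost everywhere on $\{F>0\}$, and since $F(0+)=0$ this set is empty.

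To prove the claim, fix such a $t$ and let $\psi=S(X_{[m]}+B_t)$. Define
\begin{align*}
\psi_A&=\E\{\psi|(X_i)_{i\in A},B_t\},& a_A&=\E\|\psi_A\|^2/J,\\
\psi_\emptyset&=\E\{\psi|B_t\},& c&=\E\|\psi_\emptyset\|^2/J.
\end{align*}
All these vectors have zero mean. By independence $\psi_A$ is a function of $X_A+B_t$, and $\E\{\psi_A|B_t\}=\psi_\emptyset$. Section~\ref{sec:tools} provides three constraints. Inequality~\eqref{cs} with $U=X_A+B_t$ gives
\begin{equation}\label{c1}
J\leq a_AJ_A,
\end{equation}
so that $a_A>0$. Inequality~\eqref{drop}, applied for fixed $B_t$ and then averaged, gives
\begin{equation}\label{c2}
c+\sum_A\beta_A(a_A-c)\leq1.
\end{equation}
Lemma~\ref{L2}, applied to the noise $X_A$ and the function $\psi_A$, gives
\begin{equation}\label{c3}
c\leq y_A,\qquad\text{where }y_A=\frac{a_A}{1+u_A},
\end{equation}
because $1-e^{-2I_A}=1/(1+u_A)$.

Let $M=\sum_A\beta_Au_Ay_A$. From~\eqref{c3} and $u_A\leq w$,
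$$
\frac Mw=c+\sum_A\beta_A\frac{u_A}w(y_A-c)\leq c+\sum_A\beta_A(y_A-c).
$$
Add $M$ to both sides. Since $(1+u_A)y_A=a_A$, \eqref{c2} yields
\begin{equation}\label{M}
\frac{1+w}w\,M\leq c+\sum_A\beta_A(a_A-c)\leq1.
\end{equation}
By the Cauchy--Schwarz inequality, followed by~\eqref{M} and~\eqref{c1},
\begin{align}
w^2&\leq M\sum_A\beta_A\frac{u_A}{y_A}=M\sum_A\beta_A\frac{u_A(1+u_A)}{a_A}\nn\\
&\leq\frac w{1+w}\sum_A\beta_Au_A(1+u_A)\frac{J_A}J.\label{last}
\end{align}
This is~\eqref{key}, and the theorem follows.\hfill\IEEEQED

For i.i.d.\ summands, give weight $1/(m-1)$ to each set of size $m-1$. Then~\eqref{mainfrac} shows that
$$
m\,\bigl(e^{2I(X_1+\dots+X_m+Z;Z)}-1\bigr)
$$
is nonincreasing in $m$. For scalar Gaussian summands it is constant.

\subsection{Optimality and the case of equality}\label{sec:opt}

Take $Z$ standard. If $n=1$ and $X$ is Gaussian, then $1/(e^{2I(X+Z;Z)}-1)=\Var(X)$. Gaussian pairs therefore give equality in~\eqref{main}, and they realize all positive finite values of the two informations on the right. If $n\geq2$, take Gaussian $X$ and $Y$ with covariances $\mathrm{diag}(\sigma_X^2,L,\dots,L)$ and $\mathrm{diag}(\sigma_Y^2,L,\dots,L)$. For large $L$ we can choose $\sigma_X,\sigma_Y$ to realize the prescribed informations. The last $n-1$ coordinates contribute $O(1/L)$ to each information, so equality is approached as $L\to\infty$.

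Next let $n=1$, and suppose that equality holds in~\eqref{main} for $X=X_1$, $Y=X_2$, with finite informations. Here $w=u_1+u_2\geq\max(u_1,u_2)$ for all $t$, so $F$ is nonincreasing and must vanish on $(0,1]$. By~\eqref{Fprime} there is a $t$ at which~\eqref{key} is an equality. By~\eqref{last} and~\eqref{M}, so is~\eqref{c2}. Therefore
$$
\E(\psi-\psi_1-\psi_2+\psi_\emptyset)^2=J\,(1-a_1-a_2+c)=0.
$$
Write $\psi=\phi(X+Y+B_t)$, where $\phi$ is the logarithmic derivative of the density of $X+Y+B_t$ and is real analytic. Introducing independent copies of $X$ and $Y$, we find that
\begin{multline*}
\phi(x+y+b)-\phi(x'+y+b)\\
-\phi(x+y'+b)+\phi(x'+y'+b)
\end{multline*}
vanishes for almost every $(x,x',y,y',b)$ under the product of their laws. Finiteness of $I(X+B_t;B_t)$ forces the law of $X+b$ to be absolutely continuous with respect to that of $X+B_t$ for almost every $b$. Hence $X$ has a density, and so does $Y$. The analytic function above thus vanishes on a set of positive Lebesgue measure in $\R^5$, and hence everywhere. Differentiating in $x$ and $y$ gives $\phi''=0$. So $X+Y+B_t$ is Gaussian, and by Cram\'er's decomposition theorem so are $X$ and $Y$.

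Finally, let $Z$ be any nonconstant real random variable of finite variance, and suppose that~\eqref{main} holds for standard Gaussian $X,Y$. Since $e^{2I(X+Z;Z)}=N(Z+X)$ and $e^{2I(X+Y+Z;Z)}=N(Z+X+Y)/2$, this means that
$$
N(Z+X+Y)\leq N(Z+X)+N(Y).
$$
By the equality case of the EPI, $Z+X$ is Gaussian, and hence so is $Z$. Among scalar inputs of finite variance, \eqref{main} therefore characterizes the Gaussian ones.

\subsection{Proof of Theorem~\ref{T2}}

We integrate~\eqref{mb} along a curved path, on which each subset sum has its own clock.

Let $d_A(s)=n/J_A(s)-s$, which is nonnegative by Lemma~\ref{L1}. Inequality~\eqref{mb} for the two summands $X_A$ and $0$ shows that $d_A$ is nondecreasing. For all $s_i>0$ we also have
\begin{equation}\label{dsuper}
d(s_{[m]})\geq\sum_A\beta_Ad_A(s_A).
\end{equation}
To see this, increase the weights of the singletons until $\sum_{A\ni i}\beta_A=1$ for every $i$, which can only increase the right-hand side. Then $\sum_A\beta_As_A=s_{[m]}$, and~\eqref{dsuper} is~\eqref{mb}.

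Put $p_A=N_{t_A}(X_A)\in[0,\infty)$ and $T=t_{[m]}$. We may assume that $\beta$ maximizes $P=\sum_A\beta_Ap_A$ over all fractional packings, that $P>0$, and that $\beta_A=0$ whenever $p_A=0$. By linear programming duality, as in the Bondareva--Shapley theorem~\cite{Shapley67}, there are numbers $\nu_i\geq0$ such that
\begin{equation}\label{core}
\sum_{i=1}^m\nu_i=P,\qquad\sum_{i\in A}\nu_i\geq p_A\quad\text{for all }A.
\end{equation}
From now on we consider only sets with $\beta_A>0$.

For $0<\theta<1$ and $p,t>0$, define
$$
Q_\theta(p,t)=\frac{\theta pt}{p+(1-\theta)t}=\frac{\theta}{1/t+(1-\theta)/p}.
$$
The Cauchy--Schwarz inequality gives
\begin{equation}\label{tangent}
Q_\theta(p,t)\leq\ell(p,t):=\theta\,\frac{P^2t+(1-\theta)T^2p}{(P+(1-\theta)T)^2},
\end{equation}
with equality at $(p,t)=(P,T)$. Set
$$
\sigma=Q_\theta(P,T),\quad\sigma_A=Q_\theta(p_A,t_A),\quad s_i=\ell(\nu_i,t_i)>0.
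$$
Since $\ell$ is linear and increasing in each argument, \eqref{core} and~\eqref{tangent} give $s_{[m]}=\sigma$ and $s_A\geq\sigma_A$. By~\eqref{dsuper}, the monotonicity of $d_A$ and the packing condition,
$$
d(\sigma)\geq\sum_A\beta_Ad_A(\sigma_A),\qquad\eta:=\sigma-\sum_A\beta_A\sigma_A\geq0.
$$
Consequently
\begin{align}
P+\sigma&=\sum_A\beta_A(p_A+\sigma_A)+\eta,\label{split}\\
\frac n{J(\sigma)}&\geq\sum_A\beta_A\frac n{J_A(\sigma_A)}+\eta.\nn
\end{align}
A second use of the Cauchy--Schwarz inequality yields
$$
(P+\sigma)^2\frac{J(\sigma)}n\leq\sum_A\beta_A(p_A+\sigma_A)^2\frac{J_A(\sigma_A)}n+\eta.
$$
Subtract~\eqref{split}, and write $K_X(p,s)=(p+s)^2J_X(s)/n-(p+s)$. We obtain
\begin{multline}\label{K}
K_{X_{[m]}}\bigl(P,Q_\theta(P,T)\bigr)\\
\leq\sum_A\beta_AK_{X_A}\bigl(p_A,Q_\theta(p_A,t_A)\bigr).
\end{multline}

It remains to integrate over $\theta$. As $\theta$ runs from $0$ to $1$, $s=Q_\theta(p,t)$ runs from $0$ to $t$, and $d\theta=\frac{p(p+t)}{t(p+s)^2}\,ds$. By~\eqref{dB},
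\begin{multline*}
\int_0^1K_X\bigl(p,Q_\theta(p,t)\bigr)\,d\theta\\
=\frac{p(p+t)}t\Bigl(\frac2nI_X(t)-\log\Bigl(1+\frac tp\Bigr)\Bigr).
\end{multline*}
By the definition of $p_A$, each term on the right of~\eqref{K} integrates to zero. Hence $\frac2nI(T)\leq\log(1+T/P)$, that is, $N_T(X_{[m]})\geq P$. This proves~\eqref{shared}.

Inequality~\eqref{coth} is trivial for $\lambda\in\{0,1\}$. Otherwise apply~\eqref{shared} to $\sqrt\lambda\,X$ and $\sqrt{1-\lambda}\,Y$ with powers $\lambda t$ and $(1-\lambda)t$. The scaling relation
\begin{equation}\label{scale}
N_{a^2t}(aX)=a^2N_t(X)
\end{equation}
gives $N_t(W)\geq\lambda N_t(X)+(1-\lambda)N_t(Y)$, and $\coth(I_X(t)/n)=1+2N_t(X)/t$.\hfill\IEEEQED

\subsection{The EPI and the range of input powers}

If $X$ has finite variance and finite entropy, then $I_X(t)=h(X+B_t)-h(X)$, so that
\begin{equation}\label{NtN}
N_t(X)=\frac{t\,N(X)}{N(X+B_t)-N(X)}.
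\end{equation}
Since $t\leq N(X+B_t)\leq t+\Var(X)/n$, we have $N_t(X)\to N(X)$ as $t\to\infty$. Letting all the powers grow in~\eqref{shared} therefore recovers the EPI and its fractional version~\cite{MG19}. At the other end, \eqref{dB} gives $N_t(X)\to n/J_X(0+)$ as $t\to0$, and we recover the FI inequalities.

\begin{IEEEproof}[Proof of Theorem~\ref{T3}]
Theorem~\ref{T2} for the summands $X$ and $0$ shows that $N_t(X)$ is nondecreasing in $t$; in view of~\eqref{NtN}, this is Costa's inequality~\cite{Costa85}. Sufficiency now follows from Theorem~\ref{T2} if $t\geq r+s$. For $n=1$ and $t\geq\max(r,s)$ it follows from Theorem~\ref{T1}, which reads $N_t(X+Y)\geq N_t(X)+N_t(Y)$.

Suppose that~\eqref{range} always holds and that, say, $t<r$. Taking $Y=0$ and using~\eqref{scale}, we get $N_{\tau t/r}(X)\geq N_\tau(X)$ for all $X$ and all $\tau>0$. By monotonicity $N_\tau(X)$ does not depend on $\tau$. For $X$ uniform on a cube it then equals its limit $N(X)$, and~\eqref{NtN} gives $N(X+B_\tau)=N(X)+\tau$. This contradicts the equality case of the EPI. Hence $t\geq\max(r,s)$.

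For $n\geq2$, let $X,Y$ be Gaussian with the same covariance $L\Sigma$, where $\Sigma$ is positive definite and not a multiple of the identity. Put $\mu_k=\mathrm{tr}(\Sigma^{-k})/n$ and $\kappa=\mu_2/\mu_1^2-1>0$. Expanding $I_X(r)=\frac12\log\det(\mathrm{Id}+r\Sigma^{-1}/L)$ as $L\to\infty$ gives
$$
N_r(X)=\frac L{\mu_1}+\frac{\kappa r}2+O(1/L).
$$
Thus $N_t(X+Y)-N_r(X)-N_s(Y)\to\kappa(t-r-s)/2$, and~\eqref{range} requires $t\geq r+s$.
\end{IEEEproof}

\subsection{The compact case}

Because Theorem~\ref{T1} involves no rescaling, it passes to groups that have no dilations. Let $G$ be a compact, connected, metrizable abelian group. For a $G$-valued variable $X$, let $D(X)$ be the relative entropy of its law with respect to the Haar probability measure.

\begin{corollary}\label{C1}
If $X,Y$ are independent and $G$-valued, with $D(X)$ and $D(Y)$ finite, then
\begin{equation}\label{group}
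\frac1{e^{2D(X+Y)}-1}\geq\frac1{e^{2D(X)}-1}+\frac1{e^{2D(Y)}-1},
\end{equation}
with the convention $1/0=\infty$.
\end{corollary}

\begin{IEEEproof}
First let $G=\R^n/\mathbb{Z}^n$. Represent $X$ in $[0,1)^n$, and add an independent vector uniform on $\{0,\dots,L-1\}^n$. The resulting vector $X^L$ has $h(X^L)=n\log L-D(X)$. Fix $t$. As $L\to\infty$, $(X^L+B_t)/L$ converges in law, together with its second moments, to the uniform law on $[0,1]^n$. Lower semicontinuity of the relative entropy with respect to a Gaussian law then gives $\limsup_L\{h(X^L+B_t)-n\log L\}\leq0$. Therefore
$$
\limsup_{L\to\infty}I_{X^L}(t)\leq D(X).
$$
Construct $Y^L$ independently in the same way. Reducing the output modulo $\mathbb{Z}^n$, we get by data processing
$$
I_{X^L+Y^L}(t)\geq D(X+Y)-D(X+Y+B_t).
$$
Insert these bounds into~\eqref{main}, let $L\to\infty$, and then let $t\to\infty$. The density of $B_t$ modulo $\mathbb{Z}^n$ tends uniformly to one, so $D(X+Y+B_t)\to0$. This proves~\eqref{group} for tori.

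In general the dual group of $G$ is countable and torsion-free, and so it is an increasing union of finitely generated free subgroups. These define continuous homomorphisms $\pi_k$ of $G$ onto tori, whose $\sigma$-fields increase and generate the Borel $\sigma$-field. Hence $D(\pi_kU)\to D(U)$ for every $G$-valued $U$~\cite{Pinsker64}, and~\eqref{group} passes to the limit.
\end{IEEEproof}

Gavalakis, Kontoyiannis, Sriramu and Wagner~\cite{GKSW26} recently studied the deficit
$$
\delta=\tfrac12D(X)+\tfrac12D(Y)-D(X+Y)
$$
on such groups. They proved that $D(X)$ and $D(Y)$ are $O(\sqrt\delta\log(1/\delta))$ when $\delta$ is below a small absolute constant. Combined with a strong data processing inequality from the same paper, this gives a bound linear in $\delta$ in that range. Corollary~\ref{C1} gives an explicit bound on the largest possible range. Let $a=D(X)$ and $b=D(Y)$, with $a+b>0$. Then~\eqref{group} gives
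$$
e^{2D(X+Y)}\leq\frac{e^{2a+2b}-1}{e^{2a}+e^{2b}-2}\leq\frac{e^{a+b}+1}2,
$$
so that, whenever $\delta<\frac12\log2$,
\begin{equation}
D(X)+D(Y)\leq-\log\bigl(2e^{-2\delta}-1\bigr).
\end{equation}
The threshold cannot be raised: for i.i.d.\ wrapped Gaussian variables on the circle with variance tending to zero, $D(X)\to\infty$ while $\delta\to\frac12\log2$.

The same construction measures the gain of Theorem~\ref{T1} over the MII. For i.i.d.\ real $X,Y$, inequality~\eqref{mii} with $\lambda=\frac12$ gives $I_{X+Y}(t)\leq I_X(t/2)$, whereas~\eqref{main} gives
$$
I_{X+Y}(t)\leq\frac12\log\frac{1+e^{2I_X(t)}}2.
$$
The second bound is never larger than the first, since $N_t(X)\geq N_{t/2}(X)$. For the nearly periodic noises $X^L$ above, with $t$ and then $L$ large, $I_{X^L}(t/2)$ and $I_{X^L}(t)$ are both close to $D(X)$. When $D(X)$ is large, the improvement approaches half a bit.

\end{document}
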